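\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cl}[1]{\textsc{#1}}
\newcommand{\geo}{\cl{geo}}
\newcommand{\hh}{\cl{h}}
\newcommand{\gale}{\cl{omat}^{\mathrm{Gale}}}
\newcommand{\OGP}{\mathbf{OGP}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\sm}{\setminus}
\newcommand{\exend}{\hfill$\blacktriangleleft$}

\begin{document}
\title{Geometric Hopf classes of ordered simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castillo, Martin and Samper asked which Hopf classes of ordered simplicial
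complexes embed, as matroids do, in the Hopf monoid of ordered generalized
permutohedra, and whether there is a maximal such class. For classes closed
under taking join factors, we show that the answer is governed by one axiom on
join decompositions. The complexes whose minors satisfy this axiom form a maximal embeddable
class, and the embedding can be chosen to extend the matroid base polytope.
Broken-circuit complexes satisfy the axiom, while Gale truncations of matroids
and unbounded matroids need not. We also disprove the conjecture that every
broken-circuit complex lies in the Hopf class generated by Gale truncations of
matroids.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background: Matroids, polytopes, and Hopf monoids}
The base polytope turns operations on matroids into geometry. Direct sums become
products, and a restriction together with the complementary contraction becomes
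a face. Aguiar and Ardila \cite{AA} expressed this as an embedding of the Hopf
monoid of matroids into that of generalized permutohedra, and used the polytopes
to compute the antipode.

Many complexes that resemble matroids depend on an order of the ground set.
Shifted complexes and broken-circuit complexes \cite{Bry} are the standard
examples. Building on the quasi-matroidal classes of Samper \cite{Sam},
Castillo, Martin and Samper \cite{CMS} organized such complexes into
\emph{Hopf classes}. Each Hopf class spans a Hopf monoid. They also introduced
the Hopf monoids $\OGP\subseteq\OGP^+$ of ordered generalized permutohedra
(bounded and possibly unbounded, respectively) and computed their antipodes.
Ordered matroids embed in $\OGP$. The unbounded matroids of \cite{CMS,BMS} are
related to $\OGP^+$ in the opposite direction: they form a quotient of a
submonoid.

Question~(4) of \cite[\S9]{CMS} has three parts. Which other Hopf classes embed
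in $\OGP^+$? Does the class of broken-circuit complexes embed? Is there a maximal
class that embeds, and does it have a combinatorial description? This paper
answers all three.

\subsection{Geometric Hopf classes}
Call a Hopf class \textbf{geometric} if there is an injective Hopf morphism from
its Hopf monoid to $\OGP^+$ that sends each ordered complex to a single ordered
polyhedron. A set $X$ \textbf{separates} a complex if the complex is the join of
its restrictions to $X$ and to the complement of $X$. For a complex $\Delta$ on
$1<\dots<n$, consider the following \textbf{separation axiom}:
\begin{equation}\tag{S}\label{S}
\text{if $X\subseteq[2,n-1]$ separates both $\Delta\sm n$ and $\Delta/1$,
then $X$ separates $\Delta$.}
\end{equation}
Let $\geo$ be the class of prefix-pure ordered complexes all of whose interval
minors satisfy~\eqref{S}.

\begin{theorem}[Proposition~\ref{closure} + Corollary~\ref{maximal} +
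Theorems~\ref{zono} and~\ref{extend}]\label{main}
Let $\hh$ be a Hopf class that is closed under taking join factors. The
following are equivalent.
\begin{enumerate}
\item $\hh$ is geometric.
\item $\hh\subseteq\geo$.
\item $\hh$ embeds in $\OGP$ by translates of weighted graphical zonotopes.
\item $\hh$ embeds in $\OGP$ by lattice polytopes, in such a way that every
matroid in $\hh$ is sent to its base polytope.
\end{enumerate}
Moreover, $\geo$ is itself a Hopf class closed under join factors, and no Hopf
class that properly contains it is geometric.
\end{theorem}

Thus unbounded polyhedra are never needed for such classes. For every complex in
$\geo$, the antipode can be read off from a polytope by the formula of
\cite[\S7]{CMS}.

\subsection{Broken-circuit complexes and other examples}
Axiom~\eqref{S} decides the question for every class in the hierarchy of
\cite[Figure~2 and \S3.2]{CMS}, whose names we retain.

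\begin{theorem}[Section~\ref{sec:zoo}]\label{zoo}
The class $\cl{bc}$ generated by broken-circuit complexes is geometric. So is
the quasi-circuit class $\cl{qc}$, and hence so are its subclasses $\cl{qmin}$,
$\cl{shift}$, $\cl{omat}$, $\cl{oum}$, $\cl{osim}$ and $\cl{triv}$. None of the
classes $\cl{color}$, $\gale$, $\cl{omat}^+$, $\cl{qe}$, $\cl{qi}$, $\cl{pure}$,
$\cl{sls}$, $\cl{pre}$ is geometric.
\end{theorem}

It was conjectured in \cite[\S3.2]{CMS} that
$\cl{bc}\subsetneq\gale\subsetneq\cl{qe}\cap\cl{qi}$. Half of this is correct.

\begin{theorem}[Section~\ref{sec:gale}]\label{conj}
The classes $\cl{bc}$ and $\gale$ are incomparable, and
$\gale\subsetneq\cl{qe}\cap\cl{qi}$.
\end{theorem}

These results have two limitations. First, the deepest motivation for Hopf
classes is Stanley's conjecture that matroid $h$-vectors are pure $O$-sequences
\cite[Conjecture~III.3.6]{Sta}; see \cite{Oh} for its current status. We neither
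prove nor disprove it. Second, our polytopes use edge lengths to record
isomorphism types, so they are not canonical and are not $0/1$-polytopes in
general.

Section~\ref{sec:bg} fixes notation. Section~\ref{sec:geo} establishes the
closure properties of $\geo$. Section~\ref{sec:obs} shows that \eqref{S} is
necessary for an embedding, and Section~\ref{sec:emb} shows that it is
sufficient. Sections~\ref{sec:zoo} and~\ref{sec:gale} treat the examples, and
Section~\ref{sec:open} lists open questions.

\section{Background and notation}\label{sec:bg}

We write $A+i$ and $A-i$ for $A\cup\{i\}$ and $A\sm\{i\}$. Our reference for
matroids is \cite{Oxl}.

\subsection{Ordered complexes}
An \textbf{ordered complex} is a nonvoid simplicial complex $\Gamma$ on a finite
linearly ordered ground set, which we usually identify with $[n]$. Elements that
are not vertices are allowed and are called \textbf{loops}. The complex is
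\textbf{prefix-pure} if $\Gamma|S$ is pure for every initial segment $S$. For
such $S$, the \textbf{contraction} $\Gamma/S$ is the link of the
lexicographically first facet of $\Gamma|S$, regarded as a complex on the
complement of $S$. We abbreviate $\Gamma\sm n=\Gamma|[n-1]$ and
$\Gamma/1=\Gamma/\{1\}$. The \textbf{interval minor} $\Gamma[i,j]$ is
$(\Gamma|[j])/[i-1]$.

A \textbf{Hopf class} is a class of prefix-pure ordered complexes closed under
initial restriction, initial contraction, and join, where the ground set of a
join may carry any shuffle of the two orders. In the associated Hopf monoid, the
product of two complexes is the sum of their joins over all shuffles. The
$S$-component of the coproduct of $\Gamma$ is $\Gamma|S\otimes\Gamma/S$ if $S$ is
an initial segment, and $0$ otherwise. We use three facts from
\cite[\S3.1]{CMS}:
\begin{itemize}
\item the prefix-pure complexes form a Hopf class $\cl{pre}$;
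\item an interval minor of an interval minor of $\Gamma$ is the corresponding
interval minor of $\Gamma$;
\item an interval minor of a join is the join of the corresponding interval
minors of the factors.
\end{itemize}

A \textbf{circuit} of $\Gamma$ is a minimal non-face. A set $X$ separates
$\Gamma$ if and only if no circuit meets both $X$ and its complement. Hence the
minimal nonempty separating sets, called \textbf{blocks}, partition the ground
set. The restrictions to the blocks are the \textbf{irreducible factors} of
$\Gamma$, and $\Gamma$ is their join. Join factors of a prefix-pure complex are
prefix-pure.

\subsection{Generalized permutohedra}
A possibly unbounded generalized permutohedron $\pp\subset\mathbb{R}^I$ is
equivalent to the function $z(A)=\sup_{x\in\pp}\sum_{i\in A}x_i$. The functions
that arise are exactly the submodular functions
$z:2^I\to\mathbb{R}\cup\{\infty\}$ with $z(\emptyset)=0$ and $z(I)<\infty$. Products of
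polyhedra correspond to direct sums of functions. When $z(S)<\infty$,
restriction and contraction are given by
\[
(z|S)(A)=z(A),\qquad (z/S)(A)=z(A\cup S)-z(S).
\]
For these facts see \cite[\S3.1]{AA}. If $z$ is finite and integer-valued, then
$\pp$ is a lattice polytope \cite{Edm}. The rank function of a matroid
corresponds to its base polytope.

The standard basis of $\OGP^+$ consists of the pairs $w\otimes\pp$ such that $z$
is finite on all initial segments of the order $w$. The submonoid $\OGP$ is
spanned by the pairs with $\pp$ bounded. Product and coproduct are defined by
shuffles and initial segments, just as for complexes \cite[\S4]{CMS}.

A set $X$ \textbf{separates} $z$ if $z(A)=z(A\cap X)+z(A\sm X)$ for all $A$. The
following criterion is standard.

\begin{lemma}\label{sep}
If $Y=I\sm X$ and $z(X)+z(Y)=z(I)$, then $X$ separates $z$.
\end{lemma}
\begin{proof}
Submodularity gives $z(A)\le z(A\cap X)+z(A\cap Y)$. Conversely, if $z(A)$ is
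finite, add the inequalities $z(A)+z(X)\ge z(A\cup X)+z(A\cap X)$ and
$z(A\cup X)+z(Y)\ge z(I)+z(A\cap Y)$.
\end{proof}

An injective Hopf morphism that takes basis elements to basis elements must
preserve the order, because the nonzero components of the coproduct record the
initial segments. Comparing terms in products and coproducts, we see that a
geometric embedding of $\hh$ is the same as a family of submodular functions
$(z_\Gamma)_{\Gamma\in\hh}$, finite on initial segments and invariant under
order isomorphisms, such that:
\begin{enumerate}
\item[(G1)] $z_{\Gamma|S}=z_\Gamma|S$ and $z_{\Gamma/S}=z_\Gamma/S$ for every
initial segment $S$;
\item[(G2)] $z_{\Gamma_1*\Gamma_2}=z_{\Gamma_1}\oplus z_{\Gamma_2}$ for all
$\Gamma_1,\Gamma_2\in\hh$ and every shuffle;
\item[(G3)] distinct complexes on the same ordered ground set have distinct
functions.
\end{enumerate}

\section{The Hopf class $\geo$}\label{sec:geo}

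\begin{proposition}\label{closure}
The class $\geo$ is a Hopf class, and it is closed under taking join factors.
\end{proposition}
\begin{proof}
Closure under restriction and contraction is built into the definition.

For joins, it suffices to verify \eqref{S} for $\Delta=\Delta_1*\Delta_2$, where
each $\Delta_s\in\geo$ has ground set $I_s$. Let $X\subseteq[2,n-1]$ separate
$\Delta\sm n$ and $\Delta/1$. If $I_s$ misses $1$ or $n$, then $\Delta_s$ is a
join factor of one of these two minors, so $X\cap I_s$ separates $\Delta_s$. If
$I_s$ contains both $1$ and $n$, then $X\cap I_s$ separates $\Delta_s\sm n$ and
$\Delta_s/1$, so it separates $\Delta_s$ by \eqref{S}. Hence $X$ separates
$\Delta$.

Now let $\Gamma=\Gamma_1*\Gamma_2\in\geo$, and let $\Delta_1$ be an interval minor
of $\Gamma_1$ with first element $i$ and last element $j$. Then
$\Delta=\Gamma[i,j]$ has the form $\Delta_1*\Delta_2$, where $\Delta_2$ involves
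neither $i$ nor $j$. A set avoiding $i,j$ that separates $\Delta_1\sm j$ and
$\Delta_1/i$ also separates $\Delta\sm j$ and $\Delta/i$. It therefore separates
$\Delta$, and hence $\Delta_1$.
\end{proof}

The next lemma describes a failure of \eqref{S} in terms of circuits. It will be
used in Section~\ref{sec:zoo}.

\begin{lemma}\label{failure}
Suppose that $X\subseteq[2,n-1]$ separates $\Delta\sm n$ and $\Delta/1$ but not
$\Delta$. Then $1$ is a vertex, and:
\begin{enumerate}
\item[(a)] every circuit containing $1$ is disjoint from $X$;
\item[(b)] there is a circuit $K$ with $1\notin K$, $n\in K$ and
$K\cap X\neq\emptyset$, and a nonempty set $K'\subseteq K\sm X$ such that $K'+1$
is a circuit.
\end{enumerate}
\end{lemma}
\begin{proof}
If $1$ were a loop, then $\Delta$ would be the join of that loop with $\Delta/1$,
and $X$ would separate $\Delta$.

(a) Let $D$ be a circuit containing $1$. If $n\notin D$, then $D$ is a circuit of
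$\Delta\sm n$ containing $1$. If $n\in D$, then $D-1$ is a circuit of $\Delta/1$
containing $n$. In both cases $D$ avoids $X$.

(b) Some circuit $K$ meets both $X$ and its complement. It is not a circuit of
$\Delta\sm n$, so $n\in K$, and $1\notin K$ by (a). Now $K$ is a non-face of
$\Delta/1$, but it is not a circuit of $\Delta/1$, since it meets $X$ and
contains $n$. So there is $K_1\subsetneq K$ such that $K_1+1$ is a non-face of
$\Delta$. As $K_1$ is a face, $K_1+1$ contains a circuit of the form $K'+1$. The
set $K'$ is nonempty because $1$ is a vertex, and it avoids $X$ by~(a).
\end{proof}

\section{An obstruction to embedding}\label{sec:obs}

Polyhedra satisfy the analogue of \eqref{S} automatically. A complex that
violates \eqref{S} must therefore be sent to a product, and the factors of two
copies of this product can be exchanged.

\begin{proposition}\label{obstruction}
Let $\hh$ be a Hopf class and $\Delta\in\hh$. Suppose that $X\subseteq[2,n-1]$
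separates $\Delta\sm n$ and $\Delta/1$ but not $\Delta$. If the two factors in
each of these two join decompositions belong to $\hh$, then $\hh$ is not
geometric.
\end{proposition}
\begin{proof}
Suppose that $(z_\Gamma)$ satisfies (G1) and (G2). Put $z=z_\Delta$ and
$Y=[n]\sm X$. By (G1) and (G2), the set $X$ separates $z|[n-1]$ and $z/1$. The
first fact shows that $z(X)$ is finite and that $z(X+1)=z(X)+z(\{1\})$, that is,
$(z/1)(X)=z(X)$. The second fact then gives
\[
z(Y)=z(\{1\})+(z/1)(Y-1)=z(\{1\})+(z/1)([2,n])-(z/1)(X)=z([n])-z(X).
\]
By Lemma~\ref{sep}, $z$ is the direct sum of its restrictions to the subsets of
$X$ and of $Y$.

Order $[n]\times\{1,2\}$ lexicographically, and write $X_s=X\times\{s\}$ and
$Y_s=Y\times\{s\}$. For $s,t\in\{1,2\}$, projection is an order isomorphism
$X_s\cup Y_t\to[n]$. Let $\Delta^{st}$ be the resulting copy of $\Delta$ on
$X_s\cup Y_t$. Both
\[
\Gamma=\Delta^{11}*\Delta^{22}\qquad\text{and}\qquad
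\Gamma'=\Delta^{12}*\Delta^{21}
\]
belong to $\hh$. By (G2), each of $z_\Gamma$ and $z_{\Gamma'}$ is the direct sum
of the same four functions on $X_1,X_2,Y_1,Y_2$. However, $\Gamma$ has a circuit
meeting both $X_1$ and $Y_1$, and $\Gamma'$ does not. So (G3) fails.
\end{proof}

\begin{corollary}\label{maximal}
Let $\hh$ be a geometric Hopf class. If $\hh$ is closed under join factors, or if
$\hh\supseteq\geo$, then $\hh\subseteq\geo$.
\end{corollary}
\begin{proof}
Otherwise, choose $\Delta\in\hh\sm\geo$ with a smallest ground set. Its proper
interval minors lie in $\geo$, so $\Delta$ itself violates \eqref{S}. The join
factors of $\Delta\sm n$ and $\Delta/1$ lie in $\hh$: in the first case by
hypothesis, and in the second by Proposition~\ref{closure}. This contradicts
Proposition~\ref{obstruction}.
\end{proof}

\begin{example}[\textbf{A path}]\label{path}
Let $\Pi=\langle12,13,24\rangle$. Its circuits are $14$, $23$ and $34$, so it is
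irreducible. But $\Pi\sm4=\langle1\rangle*\langle2,3\rangle$, and $\Pi/1$ is the
join of $\langle2,3\rangle$ with the loop $4$. Thus $X=\{2,3\}$ violates
\eqref{S}. The factors involved are the interval minors $\Pi[1,1]$, $\Pi[2,3]$
and $\Pi[4,4]$. By Proposition~\ref{obstruction}, \emph{no Hopf class containing
$\Pi$ is geometric}.\exend
\end{example}

\section{Constructing embeddings}\label{sec:emb}

We give two embeddings of $\geo$. Each restricts to an embedding of every Hopf
class contained in $\geo$, so together with Corollary~\ref{maximal} they complete
the proof of Theorem~\ref{main}.

\subsection{Zonotopes}
\begin{definition}
The \textbf{linking graph} $G(\Gamma)$ has an edge $ij$, for $i<j$, whenever $i$
and $j$ lie in the same block of $\Gamma[i,j]$. In that case $F_{ij}$ denotes the
irreducible factor of $\Gamma[i,j]$ on this block.
\end{definition}

The linking graph of an interval minor is an induced subgraph, and the linking
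graph of a join is the disjoint union of the linking graphs of its factors. In
both cases the labels $F_{ij}$ are unchanged.

\begin{lemma}\label{components}
If $\Gamma\in\geo$, then the components of $G(\Gamma)$ are the blocks of $\Gamma$.
\end{lemma}
\begin{proof}
We use induction on $n$. By Proposition~\ref{closure} we may assume that $\Gamma$
is irreducible and $n\ge2$. Then $1n$ is an edge. Let $X$ be the union of the
components that do not contain this edge. It is a union of components of
$G(\Gamma\sm n)$, and also of $G(\Gamma/1)$, so by induction it separates both
minors. By \eqref{S} it separates $\Gamma$, and therefore $X=\emptyset$.
\end{proof}

Assign distinct positive integers $c(F)$ to the isomorphism classes of
irreducible ordered complexes $F$. Let $\varphi$ be the set of those $i$ that are
vertices of $\Gamma[i,i]$.

\begin{theorem}\label{zono}
The assignment
\[
\Gamma\ \longmapsto\ \sum_{i\in\varphi}\ee_i+
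\sum_{\substack{ij\in G(\Gamma)\\ i<j}}c(F_{ij})\,[\,0,\ \ee_j-\ee_i\,]
\]
is a geometric embedding of $\geo$ in $\OGP$.
\end{theorem}
\begin{proof}
The submodular function of this zonotope is
\[
z(A)=|A\cap\varphi|+\sum c(F_{ij}),
\]
where the sum is over the edges $ij$ with $i<j$, $j\in A$ and $i\notin A$. Let $S$
be an initial segment. If $A\subseteq S$, then only edges inside $S$ contribute
to $z(A)$. If $A\supseteq S$, then only edges disjoint from $S$ contribute. This
proves (G1). Property (G2) follows from the description of the linking graph of a
join.

For (G3), note that $z(\{i\})+z(\{j\})-z(\{i,j\})$ equals $c(F_{ij})$ if $ij$ is
an edge, and $0$ otherwise. Hence $z$ determines $G(\Gamma)$ with its labels,
and by Lemma~\ref{components} it determines the blocks. The factor on a block
with first element $i$ and last element $j>i$ is $F_{ij}$. The factor on a block
$\{i\}$ is determined by $z(\{i\})\in\{0,1\}$.
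\end{proof}

\subsection{Extending the base polytope}
The embedding just constructed does not send matroids to their base polytopes.
To arrange this, we glue a prescribed restriction to a prescribed contraction.

\begin{lemma}\label{glue}
Let $n\ge2$. Let $y$ and $y'$ be finite submodular functions on $[n-1]$ and
$[2,n]$ that vanish on $\emptyset$ and satisfy $y/1=y'|[2,n-1]$. Let
$C>y'(\{n\})$, and define
\[
z(A)=\begin{cases}
y(A)&\text{if }n\notin A,\\
y(\{1\})+y'(A-1)&\text{if }1\in A,\\
y(A-n)+C&\text{if }1\notin A\text{ and }n\in A.
\end{cases}
\]
Then $z$ is submodular, $z|[n-1]=y$ and $z/1=y'$. No set containing exactly one
of $1$ and $n$ separates $z$.
\end{lemma}
\begin{proof}
The first two cases agree on their overlap, and the formulas for the minors are
immediate. For $B\subseteq[2,n-1]$ put
\[
\alpha(B)=z(B),\qquad\beta(B)=z(B+1),\qquad\gamma(B)=z(B+1+n),
\]
so that $z(B+n)=\alpha(B)+C$. The functions $\alpha,\beta,\gamma$ are submodular.
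The differences $\beta-\alpha$ and $\gamma-\beta$ weakly decrease as $B$ grows,
by the submodularity of $y$ and $y'$ respectively.

It suffices to check $z(A+i)+z(A+j)\ge z(A+i+j)+z(A)$ for distinct
$i,j\notin A$.
\begin{itemize}
\item If $i,j\in[2,n-1]$, use the submodularity of $\alpha$, $\beta$ or $\gamma$.
\item If $i=1$ and $j\in[2,n-1]$, we need $\beta-\alpha$ to decrease weakly (when
$n\notin A$) and $\gamma-\alpha-C$ to decrease weakly (when $n\in A$). Both
hold, since $\gamma-\alpha=(\gamma-\beta)+(\beta-\alpha)$.
\item If $i=n$ and $j\in[2,n-1]$, the inequality is an equality when
$1\notin A$. When $1\in A$, it says that $\gamma-\beta$ weakly decreases.
\item If $\{i,j\}=\{1,n\}$, the inequality reads $C\ge\gamma(A)-\beta(A)$, and
the right side is at most $\gamma(\emptyset)-\beta(\emptyset)=y'(\{n\})$.
\end{itemize}
Finally $z(\{1,n\})<z(\{1\})+z(\{n\})$, which gives the last assertion.
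\end{proof}

\begin{theorem}\label{extend}
There is a geometric embedding of $\geo$ by lattice polytopes that sends every
matroid in $\geo$ to its base polytope.
\end{theorem}
\begin{proof}
List the isomorphism classes of irreducible members of $\geo$ that are not
matroids, in weakly increasing order of ground set size. Label them
$C(\Gamma)=2,3,4,\dots$. By induction on $n$ we construct integer-valued
submodular functions $z_\Gamma$ satisfying (G1), (G2) and the following
conditions:
\begin{enumerate}
\item[(a)] if $\Gamma$ is a matroid, then $z_\Gamma$ is its rank function;
\item[(b)] if $\Gamma$ is irreducible and not a matroid, then
$z_\Gamma(\{n\})=C(\Gamma)$;
\item[(c)] $\Gamma$ and $z_\Gamma$ have the same separating sets.
\end{enumerate}

\emph{Case 1: $\Gamma$ is reducible.} Its irreducible factors lie in $\geo$ by
Proposition~\ref{closure}. Let $z_\Gamma$ be the direct sum of their functions.
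Then (G2) holds by construction, and (G1) holds because restriction and
contraction act factor by factor. Conditions (a) and (c) follow from the
corresponding statements for the factors.

\emph{Case 2: $\Gamma$ is an irreducible matroid, or $n=0$.} Let $z_\Gamma$ be its
rank function. The minors of $\Gamma$ are matroids, so (G1) follows from (a).
Condition (c) is the usual description of the separators of a matroid.

\emph{Case 3: $\Gamma$ is irreducible and not a matroid.} Then $n\ge2$. Put
$y=z_{\Gamma\sm n}$ and $y'=z_{\Gamma/1}$. By (G1) for smaller complexes, both
$y/1$ and $y'|[2,n-1]$ equal $z_{\Gamma[2,n-1]}$. Let $F$ be the irreducible
factor of $\Gamma/1$ containing $n$. By (a) and (b), the value $y'(\{n\})$ is
either at most $1$ or equal to $C(F)$. In both cases it is less than $C(\Gamma)$.
Define $z_\Gamma$ by Lemma~\ref{glue} with $C=C(\Gamma)$, so that (b) holds.
Every proper restriction of $\Gamma$ is a restriction of $\Gamma\sm n$, and every
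proper contraction is a contraction of $\Gamma/1$. So (G1) holds.

To prove (c), let $X$ separate $z_\Gamma$. By Lemma~\ref{glue} we may replace $X$
by its complement if necessary and assume that $X\subseteq[2,n-1]$. Then $X$
separates $y$ and $y'$, so by induction it separates $\Gamma\sm n$ and
$\Gamma/1$. By \eqref{S} it separates $\Gamma$, so $X=\emptyset$. This completes
the construction.

It remains to prove (G3). By (c), the function $z_\Gamma$ determines the blocks
of $\Gamma$. Consider a block with last element $j$. If $z_\Gamma(\{j\})\le1$,
then the factor on this block is a matroid, and $z_\Gamma$ restricts to its rank
function. Otherwise the factor is the complex with label $z_\Gamma(\{j\})$.
\end{proof}

\begin{example}
The complex $\Gamma=\langle12,13,14,23\rangle$ is the reduced broken-circuit
complex of the rank-three matroid on $\{0,\dots,4\}$ whose three-point lines are
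$124$ and $034$. It lies in $\geo$ by Theorem~\ref{bc} below. Here
$\Gamma\sm4=U_{2,3}$ and $\Gamma/1=U_{1,3}$. Hence $z_\Gamma(A)=\min(|A|,2)$,
except that $z_\Gamma(A)=|A|-1+C(\Gamma)$ when $4\in A$ and $1\notin A$. The
polytope is obtained from the unbounded polyhedron in the first example of
\cite[\S5]{CMS} by imposing $x_4\le C(\Gamma)$.\exend
\end{example}

\section{Which Hopf classes are geometric}\label{sec:zoo}

\subsection{Broken-circuit complexes}
Let $N$ be a loopless matroid on $[n]$. A \textbf{broken circuit} of $N$ is a
circuit with its least element removed. The \textbf{broken-circuit complex}
consists of the sets that contain no broken circuit. Contracting its first
element gives the \textbf{reduced} broken-circuit complex, and the reduced
complexes generate the Hopf class $\cl{bc}$. These complexes are prefix-pure
(see \cite{Bry} and \cite[\S3.2]{CMS}).

To describe their interval minors, let $Q$ be a \textbf{quotient} of $N$. This
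means that $Q$ is a matroid on $[n]$ and that every circuit of $N$ is a union of
circuits of $Q$ \cite[\S7.3]{Oxl}. Define
\[
\Gamma(N,Q)=\{Z\subseteq[n]:\ Z\text{ is independent in $Q$ and contains no
broken circuit of }N\}.
\]
The broken-circuit complex of $N$ is $\Gamma(N,N)$.

\begin{lemma}\label{pairs}
We have $\Gamma(N,Q)\sm n=\Gamma(N\sm n,Q\sm n)$ and
$\Gamma(N,Q)/1=\Gamma(N\sm1,Q/1)$. In both formulas the second matroid is a
quotient of the first.
\end{lemma}
\begin{proof}
A circuit of $N$ whose broken circuit avoids $n$ also avoids $n$, which gives
the first formula. For the second, note that no broken circuit contains $1$. We
must therefore show that a set $Z$ independent in $Q/1$ cannot contain $C-1$,
where $C$ is a circuit of $N$ through $1$. If $1$ is not a loop of $Q$, this holds
because $Z+1$ is independent in $Q$ and $C$ is not. If $1$ is a loop of $Q$, it
holds because $C-1$ is a nonempty union of circuits of $Q$. The statement about
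quotients follows because deletion preserves quotients and $Q/1$ is a quotient
of $Q\sm1$.
\end{proof}

\begin{theorem}\label{bc}
Every complex $\Gamma(N,Q)$ satisfies \eqref{S}. Consequently
$\cl{bc}\subseteq\geo$.
\end{theorem}
\begin{proof}
Suppose that $\Delta=\Gamma(N,Q)$ violates \eqref{S}, and take $X,K,K'$ as in
Lemma~\ref{failure}. Since $1$ lies in no broken circuit, every circuit of
$\Delta$ containing $1$ is a circuit of $Q$. In particular, $K'+1$ is a circuit of
$Q$. Choose $x\in K\cap X$ and $y\in K'$.

We claim that there is a circuit $C$ of $Q$ such that $K\subseteq C$, $1\notin C$,
and $C-y$ is a face of $\Delta$. If $K$ is dependent in $Q$, then it is a circuit
of $Q$, and we take $C=K$.

Otherwise $K$ is independent in $Q$ and is a broken circuit of $N$. Let $e$ be
the least element of the closure of $K$ in $N$, so that $e<\min K$. The unique
circuit of $N$ in $K+e$ yields a broken circuit inside $K$, so by the minimality
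of $K$ this circuit is all of $K+e$. Put $C=K+e$. It is a union of circuits of
$Q$, and it contains only one of them because $K$ is independent in $Q$. So $C$
is a circuit of $Q$. Since $K'+1$ is a circuit of $Q$ properly contained in
$K+1$, we have $e\neq1$.

The set $C-y$ is independent in $Q$. Suppose that it contains a broken circuit of
$N$. That broken circuit must contain $e$, because proper subsets of $K$ are
faces. Its missing element is then smaller than $e$ and lies in the closure of
$K$, contrary to the choice of $e$. This proves the claim.

Apply strong circuit elimination in $Q$ to $C$ and $K'+1$. We obtain a circuit
$D$ of $Q$ with $x\in D\subseteq(C-y)+1$. Some circuit of $\Delta$ lies inside
$D$, and it contains $1$ because $C-y$ is a face. It is therefore a circuit of
$Q$, and so equals $D$. Thus $D$ is a circuit of $\Delta$ containing both $1$ and
$x$, which contradicts Lemma~\ref{failure}(a).

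By Lemma~\ref{pairs}, all interval minors of broken-circuit complexes have the
form $\Gamma(N,Q)$. So these complexes lie in $\geo$, and by
Proposition~\ref{closure} so does the Hopf class they generate.
\end{proof}

\subsection{Quasi-circuit complexes}
The Hopf class $\cl{qc}$ is defined by the \textbf{quasi-circuit axiom}
\cite[Definition~4.1]{Sam}: if $C_1\ne C_2$ are circuits, $c\in C_1\cap C_2$, and
$c<\max(C_1\triangle C_2)$, then $(C_1\cup C_2)-c$ contains a circuit. It contains
all ordered matroids and all pure shifted complexes \cite[\S3.2]{CMS}.

\begin{theorem}\label{qc}
We have $\cl{qc}\subseteq\geo$.
\end{theorem}
\begin{proof}
Since $\cl{qc}$ is closed under interval minors, it suffices to verify \eqref{S}
for $\Delta\in\cl{qc}$. Suppose that it fails, and take $X,K,K'$ as in
Lemma~\ref{failure}.

First we show that $n\in K'$. If not, choose $y\in K'$ and eliminate it from $K$
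and $K'+1$; this is allowed because $y<n$. The resulting circuit has the form
$K''+1$ with $K''\subseteq K-y$, and $K''$ avoids $X$ by
Lemma~\ref{failure}(a). Eliminating $1$ from $K'+1$ and $K''+1$ gives a circuit
inside $K\sm X\subsetneq K$, which is impossible.

Choose $x\in K\cap X$ and a facet $B\supseteq K-x$. Then $x\notin B$ and $n\in B$.
Also $1\notin B$, because $K'\subseteq B$. Since $n$ lies in a circuit, some facet
avoids $n$. So $\Delta\sm n$ is pure of the same dimension as $\Delta$, and $B-n$
has codimension one in it. Write $Y=[n-1]\sm X$. As
$\Delta\sm n=(\Delta|X)*(\Delta|Y)$, either $B\cap X$ is a facet of $\Delta|X$ or
$B\cap Y$ is a facet of $\Delta|Y$.

In the first case, $(B\cap X)+x$ contains a circuit $C$ through $x$, and we
eliminate $x$ from $C$ and $K$. In the second case, $(B\cap Y)+1$ contains a
circuit $C$ through $1$, and we eliminate $1$ from $C$ and $K'+1$. In each case
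the symmetric difference contains $n$, so the elimination is allowed. It
produces a circuit inside the facet $B$, a contradiction.
\end{proof}

\subsection{Classes that are not geometric}
\begin{proof}[Proof of Theorem~\ref{zoo}]
The positive statements follow from Theorems~\ref{extend}, \ref{bc}
and~\ref{qc}. For the negative statements, it suffices by Example~\ref{path} to
find $\Pi=\langle12,13,24\rangle$ in each class.

The complex $\Pi$ is color-shifted, with color classes $\{1<4\}$ and $\{2<3\}$. It
is also the Gale truncation of the matroid $\langle1,4\rangle*\langle2,3\rangle$
obtained by removing the basis $34$. The inclusions
$\cl{color}\subseteq\cl{qe}\cap\cl{qi}\subseteq\cl{pure}\subseteq\cl{sls}
\subseteq\cl{pre}$ of \cite[\S3.2]{CMS} now account for every class except
$\cl{omat}^+$.

That class consists of the complexes generated by the supports of the vertices
of $0/1$-polyhedra in $\OGP^+$. Consider the poset on $[4]$ whose only relations
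are $1<3$ and $2<4$. Let $z(A)=\min(|A|,2)$ if $A$ is an order ideal, and
$z(A)=\infty$ otherwise. This function is submodular and finite on initial
segments. The vertices of its polyhedron are given by the greedy algorithm along
the linear extensions of the poset. They are the indicator vectors of $12$, $13$
and $24$. Hence $\Pi\in\cl{omat}^+$.
\end{proof}

\begin{corollary}
The surjection from ordered $0/1$-polyhedra to unbounded matroids of
\cite[\S5]{CMS} has no Hopf section that sends each complex to a single
polyhedron. Moreover, $\cl{color}\not\subseteq\cl{qc}$ and
$\cl{bc}\subsetneq\cl{sls}$.
\end{corollary}
\begin{proof}
Such a section would be a geometric embedding of $\cl{omat}^+$. The complex $\Pi$
lies in $\cl{color}$ and $\cl{sls}$, but not in $\geo\supseteq\cl{qc}\cup\cl{bc}$.
\end{proof}

\section{Broken-circuit complexes and Gale truncations}\label{sec:gale}

A \textbf{Gale truncation} of an ordered matroid is the complex generated by the
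bases lying in an order ideal of the componentwise order on sets of the same
size. These complexes generate the Hopf class $\gale$. Consider two conditions
on all pairs of distinct facets $B_1,B_2$ of a complex.
\begin{enumerate}
\item[(X1)] If $b_1\in B_1\sm B_2$ and $b_1>\max(B_2\sm B_1)$, then
$B_1-b_1+b_2$ is a facet for some $b_2\in B_2\sm B_1$.
\item[(X2)] If $b_2\in B_2\sm B_1$ and $b_2<\min(B_1\sm B_2)$, then
$B_1-b_1+b_2$ is a facet for some $b_1\in B_1\sm B_2$.
\end{enumerate}
Condition (X1) is the quasi-exchange axiom of \cite[Definition~4.1]{Sam}, which
defines $\cl{qe}$.

\begin{lemma}\label{exchange}
Every member of $\gale$ satisfies (X1) and (X2).
\end{lemma}
\begin{proof}
In a matroid, both exchanges are possible without any hypothesis on the order.
The hypotheses force $b_2<b_1$, so the new basis lies below $B_1$ and survives in
any Gale truncation that contains $B_1$.

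The new facet always lies between $B_1\cap B_2$ and $B_1\cup B_2$. Hence both
conditions pass to $\Gamma\sm n$ and $\Gamma/1$ when $\Gamma$ is prefix-pure. They
pass to joins by performing the exchange in the factor that contains the given
element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conj}]
Let $N$ be the simple rank-three matroid on $\{0,1,\dots,5\}$ whose only
three-point lines are $015$ and $235$. Its two-element broken circuits are $15$
and $35$. So its reduced broken-circuit complex is the complete graph on $[5]$
with these two edges removed. Condition (X1) fails for $B_1=45$, $B_2=13$ and
$b_1=4$. Hence $\cl{bc}\not\subseteq\gale$. Conversely, $\Pi$ lies in $\gale$ but
not in $\geo\supseteq\cl{bc}$.

The inclusion $\gale\subseteq\cl{qe}\cap\cl{qi}$ is known \cite[\S3.2]{CMS}. To
see that it is strict, let $\Gamma=\langle12,23,24,34\rangle$. Condition (X2)
fails for $B_1=34$, $B_2=12$ and $b_2=1$, so $\Gamma\notin\gale$. The only
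nontrivial instances of (X1) have $B_1=34$ and $B_2=12$, and they hold because
$23$ and $24$ are facets. So $\Gamma\in\cl{qe}$.

The axiom defining $\cl{qi}$ \cite[Definition~4.1]{Sam} concerns faces $I_1,I_2$
with $|I_1|>|I_2|$. It requires that some element of $I_1\sm I_2$ can be added to
$I_2$, provided that $I_1\sm I_2$ lies in the lexicographically first facet of
the link of some subset of $I_1\cap I_2$. In $\Gamma$, augmentation fails only for
$I_1=34$ and $I_2=1$. These faces are disjoint and $34\not\subseteq12$, so the
proviso does not hold. Therefore $\Gamma\in\cl{qi}$.
\end{proof}

\section{Open questions}\label{sec:open}
\begin{enumerate}
\item The labels $c(F)$ and $C(\Gamma)$ grow very quickly. Does $\cl{bc}$ have a
geometric embedding by lattice polytopes whose coordinates are bounded by a
polynomial in $n$? Is there one whose inequalities have a direct matroidal
meaning?
\item For a Hopf class that is not geometric, which pairs of complexes are
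identified by every family satisfying (G1) and (G2)? Do the exchanges in the
proof of Proposition~\ref{obstruction} account for all of them?
\item Which $h$-vectors occur in $\geo$? Can any information about them be
extracted from the polytopes of Theorem~\ref{extend}?
\end{enumerate}

\end{document}
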